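\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newenvironment{Proof}{\begin{trivlist}
  \item[\hskip\labelsep{\em Proof.}]}{\hfill{\em QED}\end{trivlist}}

\newcommand{\cA}{{\cal A}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\dom}{{\cal D}}
\newcommand{\VQ}{V^{(\cQ)}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\commutes}{\mathrel{{}^{|}\!\!{}_{\circ}}}
\newcommand{\cuniv}{\underline{\vee}}
\DeclareMathOperator{\rank}{rank}

\title{{\bf A direct proof of the transfer principle\\
in quantum set theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Takeuti's quantum set theory assigns projections as truth values to
statements about sets. In 2007, Ozawa proved that the truth value of a
bounded theorem of ZFC is at least the Boolean domain, or commutator, of
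the quantum sets occurring in it. His proof and its later extensions
reduce this transfer principle to the theorem that Boolean valued
universes satisfy ZFC. Here, a short proof is given that needs neither
that theorem nor the reduction to it. From a failure of the inequality
for a bounded formula, we choose a sequence of witnesses and read off
ordinary sets for which the formula is false. The argument uses only
elementary facts about commuting projections, and it applies without
change to every complete orthomodular lattice.
\end{abstract}

\section{Introduction}

In the quantum logic of Birkhoff and von Neumann \cite{BN36},
propositions about a physical system are projections on a Hilbert space.
Takeuti \cite{Ta81} built a universe $\VQ$ of sets over the lattice $\cQ$
of these projections, on the pattern of the Boolean valued models of Scott
and Solovay. Even the transitivity of equality fails in this universe. He
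found, however, that versions of the axioms of ZFC can be recovered by
means of the Boolean domain $\cuniv(u_1,\ldots,u_n)$, the projection on
which the quantum sets $u_1,\ldots,u_n$ behave commutatively.

Ozawa \cite{Oz07} passed from individual axioms to a general principle.
His ZFC Transfer Principle states that
$$
\cuniv(u_1,\ldots,u_n)\le\val{\phi(u_1,\ldots,u_n)}
$$
whenever $\cQ$ is the projection lattice of a von Neumann algebra,
$u_1,\ldots,u_n\in\VQ$, and $\phi$ is a $\Delta_0$-formula provable in
ZFC. He later extended it to complete orthomodular lattices and to other
interpretations of the connectives \cite{Oz17,Oz21,Oz20}.

The proofs known to us all follow the plan of Ref.~\cite{Oz07}; see
\cite[Section 6]{Oz17} and \cite[Section 4]{Oz20} for later versions. One
restricts the quantum sets hereditarily to their Boolean domain, so that
they lie in a Boolean valued subuniverse. An induction on ranks and
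formulas compares truth values before and after restriction, and another
compares truth values in the subuniverse with those in $\VQ$. The
conclusion is then drawn from the fundamental theorem on Boolean valued
models \cite[Theorem 1.33]{Bel05}. That theorem in turn requires the
Boolean valued laws of equality, the soundness of predicate logic, and the
verification of each axiom of ZFC.

In this paper, we prove the contrapositive directly. If the inequality
fails, one recursion of length $\omega$ selects countably many quantum
sets and a filter in $\cQ$. The filter turns the selected quantum sets
into ordinary sets, and one induction on ranks and formulas shows that
these falsify $\phi$. There are no restrictions or subuniverses, and no
axiom of equality or of set theory has to be verified in any model. The
only outside facts used are three elementary properties of the commutation
relation, listed in Section \ref{se:QL}.

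The tools are classical. The choice of witnesses along a decreasing
sequence comes from the completeness proofs of Henkin \cite{Hen49} and of
Rasiowa and Sikorski \cite{RS50}. The evaluation of names by a filter and
the accompanying truth lemma come from forcing \cite{Coh66,Sho71}. For
Boolean $\cQ$, our argument is a pared-down form of the familiar proof, by
a countable submodel and a generic filter, that a $\Sigma_1$-sentence
which can be forced is already true; this fact is a form of L\'evy's
absoluteness theorem \cite{Lev65}. Our contribution is to observe that the
construction can be run directly in a nondistributive lattice, and that it
then replaces the whole of the earlier proof, including its Boolean valued
part.

Section \ref{se:QL} proves the one lattice-theoretic proposition that we
need, and Section \ref{se:UQ} recalls the definition of the model. The
transfer principle is proved in Section \ref{se:TP}. Section \ref{se:OC}
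deduces its known extension to other connectives. Section \ref{se:CR}
comments on the scope of the method.

\section{Commutation in quantum logic}
\label{se:QL}

Throughout, $\cQ$ is a complete orthomodular lattice, that is, a complete
lattice with an orthocomplementation $\perp$ such that $P\le Q$ implies
$Q=P\vee(P^\perp\wedge Q)$. The logics of Ref.~\cite{Oz07} are the special
case in which $\cQ$ consists of the projections of a von Neumann algebra.
Implication and equivalence are given by
$$
P\to Q=P^\perp\vee(P\wedge Q),\qquad
P\leftrightarrow Q=(P\to Q)\wedge(Q\to P).
$$

We write $P\commutes Q$, and say that $P$ {\em commutes} with $Q$, iff
$P=(P\wedge Q)\vee(P\wedge Q^\perp)$. For $\cA\subseteq\cQ$, let $\cA^!$
be the set of elements of $\cQ$ that commute with every element of $\cA$.
The following facts are standard \cite[Section 3]{Kal83}.

\smallskip
(C1) If $P\commutes Q$, then $Q\commutes P$.

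(C2) If $P\le Q$ or $P\le Q^\perp$, then $P\commutes Q$.

(C3) $\cA^!$ is closed under $\perp$ and under arbitrary meets and joins.
\smallskip

\noindent
For projections they are immediate. Indeed, $P\commutes Q$ then means
$PQ=QP$, or equivalently that $Q$ leaves the range of $P$ invariant, and
invariance under $Q$ passes to orthogonal complements, intersections, and
closed spans. By (C1) and (C3), the set $\cA^{!!}$ includes $\cA$ and is
closed under $\perp$, meets, and joins. Its elements commute with those of
$\cA^!$.

A {\em Boolean subdomain} of $\cA$ is an element $E\in\cA^!$ such that the
elements $P\wedge E$ with $P\in\cA$ commute with one another. The next
proposition says that an implication which fails below such an $E$ has a
nonzero counterexample. Versions of both parts are known
\cite[Sections 2 and 3]{Oz17}; we prove them from (C1)--(C3).

\begin{Proposition}\label{th:lattice}
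Let $E$ be a Boolean subdomain of $\cA$, and let $a,b,c\in\cA^{!!}$.

(i) $E\wedge c\in\cA^!$.

(ii) If $E\wedge c\not\le a\to b$, then
$E\wedge c\wedge a\wedge b^\perp\ne0$.
\end{Proposition}

\begin{Proof}
Every $P\in\cA$ is the join of $P\wedge E$ and $P\wedge E^\perp$, and the
latter commutes with every $F\le E$ by (C2). Hence, an element $F\le E$
belongs to $\cA^!$ as soon as it commutes with $P\wedge E$ for all
$P\in\cA$. This criterion shows first that each $P\wedge E$ belongs to
$\cA^!$. So $P\wedge E$ commutes with $c$ as well as with $E$, and
therefore with $E\wedge c$. The criterion now gives (i).

For (ii), put $q=E\wedge c$ and suppose $q\wedge a\wedge b^\perp=0$. By
(i), both $q$ and $q\wedge a$ belong to $\cA^!$. From
$(q\wedge a)\commutes b$ we get $q\wedge a=q\wedge a\wedge b$, and from
$q\commutes a$ we then get
$q=(q\wedge a^\perp)\vee(q\wedge a)\le a^\perp\vee(a\wedge b)$.
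\end{Proof}

\section{Quantum sets and their truth values}
\label{se:UQ}

We use the definitions of Refs.~\cite{Ta81,Oz07}. Let $V$ be the ordinary
universe of sets. For an ordinal $\alpha$, let $\VQ_\alpha$ consist of the
$\cQ$-valued functions $u$ whose domain $\dom(u)$ is a subset of
$\bigcup_{\beta<\alpha}\VQ_\beta$. The union of these stages is the
universe $\VQ$ of {\em quantum sets}, and $\rank(u)$ is the first stage
containing $u$. Thus, $\rank(w)<\rank(u)$ for $w\in\dom(u)$. The
{\em support} of $u$ is given recursively by
$$
L(u)=\{u(w)\mid w\in\dom(u)\}\cup\bigcup_{w\in\dom(u)}L(w).
$$
With $L(u_1,\ldots,u_n)=L(u_1)\cup\cdots\cup L(u_n)$, the {\em Boolean
domain} of $u_1,\ldots,u_n$ is
$$
\cuniv(u_1,\ldots,u_n)=
\bigvee\{E\mid E\mbox{ is a Boolean subdomain of }L(u_1,\ldots,u_n)\}.
$$

A {\em $\Delta_0$-formula} is a formula of set theory all of whose
quantifiers have the form $\forall x\in y$ or $\exists x\in y$.
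Substituting quantum sets for its free variables gives a
{\em $\Delta_0$-statement}. The truth values of these statements are
determined as follows.
\begin{enumerate}\itemsep=0in
\item $\val{u=v}=\bigwedge_{w\in\dom(u)}(u(w)\to\val{w\in v})\wedge
\bigwedge_{w\in\dom(v)}(v(w)\to\val{w\in u})$.
\item $\val{u\in v}=\bigvee_{w\in\dom(v)}(v(w)\wedge\val{u=w})$.
\item $\val{\neg\sigma}=\val{\sigma}^\perp$, and the connectives
$\wedge,\vee,\to,\leftrightarrow$ are interpreted by the operations of
$\cQ$ with the same symbols.
\item $\val{(\forall x\in u)\,\theta(x)}=
\bigwedge_{w\in\dom(u)}(u(w)\to\val{\theta(w)})$.
\item $\val{(\exists x\in u)\,\theta(x)}=
\bigvee_{w\in\dom(u)}(u(w)\wedge\val{\theta(w)})$.
\end{enumerate}

Two consequences can be read off from these rules. First, they only ever
apply $\perp$, meets, and joins, starting from elements of the supports.
Hence, for every $\Delta_0$-formula $\phi$,
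\begin{equation}\label{eq:range}
L(u_1,\ldots,u_n)\subseteq\cA\quad\mbox{implies}\quad
\val{\phi(u_1,\ldots,u_n)}\in\cA^{!!}.
\end{equation}
Second, rules 1 and 2 may be rewritten as
\begin{align}
\val{u=v}&=\val{(\forall x\in u)(\exists y\in v)(x=y)\wedge
(\forall y\in v)(\exists x\in u)(y=x)},\label{eq:equal}\\
\val{u\in v}&=\val{(\exists y\in v)(u=y)}.\label{eq:member}
\end{align}
In each of (\ref{eq:equal}) and (\ref{eq:member}), the two formulas are
also equivalent for ordinary sets.

\section{Proof of the ZFC Transfer Principle}
\label{se:TP}

By a {\em filter} we mean a nonempty subset $G\subseteq\cQ$ that is upward
closed, is closed under $\wedge$, and does not contain $0$. For a set
$X\subseteq\VQ$, an {\em $X$-statement} is a $\Delta_0$-statement whose
constants lie in $X$. We say that $(X,G)$ {\em has witnesses} iff every
$X$-statement of the form $(\forall x\in u)\,\theta(x)$ satisfies one of
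the following conditions.

\smallskip
(W1) $\val{(\forall x\in u)\,\theta(x)}\in G$.

(W2) $u(w)\wedge\val{\theta(w)}^\perp\in G$ for some $w\in X\cap\dom(u)$.

\begin{Proposition}\label{th:witness}
Let $u_1,\ldots,u_n\in\VQ$, where $n\ge1$, and let $E$ be a Boolean
subdomain of $\cA=L(u_1,\ldots,u_n)$. If $c\in\cA^{!!}$ and
$E\wedge c\ne0$, then there are a countable set $X$ containing
$u_1,\ldots,u_n$ and a filter $G$ containing $c$ such that $(X,G)$ has
witnesses.
\end{Proposition}

\begin{Proof}
List as $\psi_{n+1},\psi_{n+2},\ldots$ all the $\Delta_0$-formulas of the
form $(\forall x\in x_i)\,\theta$ with free variables among
$x_1,x_2,\ldots$. By padding the list with copies of
$(\forall x\in x_1)(x=x)$, we may assume that the free variables of
$\psi_k$ are among $x_1,\ldots,x_{k-1}$.

Starting from $c_n=c$, we choose for each $k>n$ a quantum set $u_k$ and an
element $c_k\le c_{k-1}$ such that
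$$
L(u_k)\subseteq\cA,\qquad c_k\in\cA^{!!},\qquad E\wedge c_k\ne0.
$$
At step $k$, write $\psi_k(u_1,\ldots,u_{k-1})$ as
$(\forall x\in u)\,\theta(x)$. If
$E\wedge c_{k-1}\le\val{(\forall x\in u)\,\theta(x)}$, put $u_k=u_1$ and
$c_k=c_{k-1}$. Otherwise, there is $w\in\dom(u)$ with
$E\wedge c_{k-1}\not\le u(w)\to\val{\theta(w)}$, and we put
$$
u_k=w,\qquad c_k=c_{k-1}\wedge u(w)\wedge\val{\theta(w)}^\perp.
$$
Here $L(w)\subseteq L(u)\subseteq\cA$, so that $u(w)$, $\val{\theta(w)}$,
and $c_k$ lie in $\cA^{!!}$ by (\ref{eq:range}). Proposition
\ref{th:lattice} (ii) gives $E\wedge c_k\ne0$.

Let $X=\{u_1,u_2,\ldots\}$ and
$G=\{a\in\cQ\mid E\wedge c_k\le a\mbox{ for some }k\ge n\}$. Then $G$ is a
filter containing $c$. Up to the names of bound variables, every
$X$-statement $(\forall x\in u)\,\theta(x)$ is treated at some step, and
the two cases of that step give (W1) and (W2), respectively.
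\end{Proof}

Given a set $X\subseteq\VQ$ and a filter $G$, we assign an ordinary set
$u^G$ to each $u\in X$ by the following recursion on rank:
$$
u^G=\{w^G\mid w\in X\cap\dom(u)\mbox{ and }u(w)\in G\}.
$$
For an $X$-statement $\sigma$, let $\sigma^G$ be the assertion about $V$
obtained by replacing each constant $u$ with $u^G$.

\begin{Proposition}\label{th:truth}
Suppose that $(X,G)$ has witnesses, and let $\sigma$ be an $X$-statement.
If $\sigma^G$ is true, then $\val{\sigma}\in G$. If $\sigma^G$ is false,
then $\val{\sigma}^\perp\in G$.
\end{Proposition}

\begin{Proof}
Call $\sigma$ {\em correct} iff it satisfies the conclusion. Correctness
depends only on the value $\val{\sigma}$ and on whether $\sigma^G$ is
true.

{\em Connectives.} Let $\sigma$ and $\tau$ be correct. Clearly,
$\neg\sigma$ is correct. If $\sigma^G$ and $\tau^G$ are both true, then
$\val{\sigma}\wedge\val{\tau}\in G$. If, say, $\sigma^G$ is false, then
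$G$ contains $\val{\sigma}^\perp$ and hence the larger element
$\val{\sigma\wedge\tau}^\perp$. Thus, $\sigma\wedge\tau$ is correct. The
remaining connectives are expressed through $\neg$ and $\wedge$ by
identities that hold both in $\cQ$ and classically, so they preserve
correctness too.

{\em Quantifiers.} Let $\sigma=(\forall x\in u)\,\theta(x)$ be an
$X$-statement such that $\theta(w)$ is correct for all
$w\in X\cap\dom(u)$, and let $\tau=(\exists x\in u)\,\neg\theta(x)$.
Exactly one of $\sigma^G$ and $\tau^G$ is true. Moreover,
$\val{\sigma}\le\val{\tau}^\perp$, because
$a\to b\le(a\wedge b^\perp)^\perp$ for all $a,b\in\cQ$. To show that both
statements are correct, it therefore suffices to show that the true one
has its value in $G$.

Suppose that $\sigma^G$ is true. An element $w$ as in (W2) would satisfy
$w^G\in u^G$, so that $\theta(w)^G$ would be true and $G$ would contain
both $\val{\theta(w)}$ and $\val{\theta(w)}^\perp$. This is impossible, so
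(W1) holds and $\val{\sigma}\in G$. Suppose instead that $\tau^G$ is true.
By the definition of $u^G$, there is $w\in X\cap\dom(u)$ such that
$u(w)\in G$ and $\theta(w)^G$ is false. Then $G$ contains
$u(w)\wedge\val{\theta(w)}^\perp$, and hence $\val{\tau}$.

Thus, $\sigma$ and $\tau$ are correct. Applying this to $\neg\theta$ in
place of $\theta$ shows that $(\exists x\in u)\,\theta(x)$ is correct as
well.

{\em Induction.} We prove that $u=v$ is correct for $u,v\in X$ by
induction on $\max\{\rank(u),\rank(v)\}$. By the induction hypothesis,
$w=w'$ and $w'=w$ are correct for all $w\in X\cap\dom(u)$ and
$w'\in X\cap\dom(v)$. By the two preceding steps, the statement on the
right of (\ref{eq:equal}) is correct, and hence so is $u=v$. Next,
$u\in v$ is correct by (\ref{eq:member}) and the quantifier step. The same
two steps now give all $X$-statements by induction on formulas.
\end{Proof}

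Ozawa's theorem follows at once.

\begin{Theorem}[ZFC Transfer Principle]\label{th:transfer}
Let $\phi(x_1,\ldots,x_n)$ be a $\Delta_0$-formula provable in ZFC. Then
all $u_1,\ldots,u_n\in\VQ$ satisfy
$$
\cuniv(u_1,\ldots,u_n)\le\val{\phi(u_1,\ldots,u_n)}.
$$
\end{Theorem}

\begin{Proof}
Put $\cA=L(u_1,\ldots,u_n)$ and $b=\val{\phi(u_1,\ldots,u_n)}$, so that
$b\in\cA^{!!}$ by (\ref{eq:range}). If the inequality fails, then
$E\not\le b$ for some Boolean subdomain $E$ of $\cA$. Since $1\to b=b$,
Proposition \ref{th:lattice} (ii) with $a=c=1$ gives
$E\wedge b^\perp\ne0$. By Proposition \ref{th:witness}, some pair $(X,G)$
with $u_1,\ldots,u_n\in X$ and $b^\perp\in G$ has witnesses. Then
$b\notin G$, so $\phi(u_1^G,\ldots,u_n^G)$ is false by Proposition
\ref{th:truth}. But $\phi$, being a theorem of ZFC, holds for all ordinary
sets.
\end{Proof}

\section{Application to other choices of connectives}
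\label{se:OC}

The extensions in Refs.~\cite{Oz17,Oz21,Oz20} need no further
construction. Following Ref.~\cite{Oz21}, call a binary operation $f$ on
$\cQ$ {\em local} iff $f(P,Q)\in\{P,Q\}^{!!}$ for all $P,Q\in\cQ$, and
$$
f(P,Q)\wedge E=f(P\wedge E,Q\wedge E)\wedge E
$$
whenever $P$ and $Q$ commute with $E$. Let $\Rightarrow$ and $*$ be local
operations that agree with $\to$ and $\wedge$, respectively, on commuting
pairs. Define $\val{\cdot}'$ by the rules of Section \ref{se:UQ}, with
$\Rightarrow$ in place of the operation $\to$ throughout, and with $*$ in
place of $\wedge$ in rules 2 and 5.

\begin{Corollary}
Theorem \ref{th:transfer} also holds for $\val{\cdot}'$.
\end{Corollary}

\begin{Proof}
Let $E$ be a Boolean subdomain of $\cA=L(u_1,\ldots,u_n)$. For
$a,b\in\{E\}^!$, write $a\equiv b$ iff $a\wedge E=b\wedge E$. This
relation respects arbitrary meets. It respects $\perp$ by the standard
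identity $a^\perp\wedge E=(a\wedge E)^\perp\wedge E$ for $a\commutes E$
\cite[Section 3]{Kal83}, and hence it respects joins and $\to$.

Let $a,b\in\cA^{!!}$. By locality, $a\Rightarrow b$ and $a*b$ lie in
$\cA^{!!}\subseteq\{E\}^!$. By Proposition \ref{th:lattice} (i),
$a\wedge E$ commutes with $b$, and hence with $b\wedge E$. Therefore,
$$
(a\Rightarrow b)\equiv[(a\wedge E)\Rightarrow(b\wedge E)]
=[(a\wedge E)\to(b\wedge E)]\equiv(a\to b),
$$
and in the same way $a*b\equiv a\wedge b$. By induction along the rules,
every $\Delta_0$-statement $\sigma$ whose constants have their supports in
$\cA$ satisfies $\val{\sigma}'\in\cA^{!!}$ and
$\val{\sigma}'\equiv\val{\sigma}$. Thus,
$E\le\val{\phi(u_1,\ldots,u_n)}$ implies
$E\le\val{\phi(u_1,\ldots,u_n)}'$, and we take the join over $E$.
\end{Proof}

\section{Concluding remarks}
\label{se:CR}

Provability enters only in the last sentence of the proof of Theorem
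\ref{th:transfer}. Since $\{u^G\mid u\in X\}$ is a countable transitive
set, it is enough to assume that $\phi$ is true of all hereditarily
countable sets. The passage from this assumption to the inequality uses
choice only through the dependent choices in Proposition \ref{th:witness}.

The definition of $u^G$ discards the elements of $\dom(u)$ outside $X$,
and this is essential. Let $\cQ$ be the measure algebra of fair coin
tossing on $\{0,1\}^\omega$, and write
$\check{s}=\{\check{t}\mid t\in s\}\times\{1\}$ for $s\in V$. Let $r$ have
domain $\{\check{k}\mid k\in\omega\}$, with $r(\check{k})$ the event that
the $k$th toss is $1$, and let $S$ be the power set of $\omega$. Then
$\val{r\in\check{S}}=0$, because every single sequence of tosses has
probability zero. If nothing were discarded, however, every filter $G$
would give $r^G\in S=\check{S}^G$.

Finally, the argument depends on the quantifiers being bounded. Every
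element of $u^G$ has the form $w^G$ with $w\in X$, whereas an arbitrary
set does not. Thus, we do not reprove the fundamental theorem on Boolean
valued models, which covers unbounded formulas as well. The proof shows
that the transfer principle of quantum set theory can be obtained without
it.

\end{document}
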